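\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aa}{A_\infty}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tot}{tot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Brane brick models from open topological string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
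\maketitle

\begin{abstract}
We consider the two-dimensional $(0,2)$ quiver gauge theories of D1-branes at toric Calabi-Yau fourfold singularities. For every toric phase, meaning every toric non-commutative crepant resolution, we determine the $\Aa$-structure of the fractional branes and prove that it is the one encoded in a brane brick model. The $J$- and $E$-terms are given by an explicit combinatorial rule. They are all binomial, they obey the trace condition, and their plaquettes form a cell decomposition of the three-torus. This extends to fourfolds the derivation of brane tilings from open topological string theory.
\end{abstract}

\section{Introduction and summary}\label{sec:intro}

The holomorphic data of the gauge theory on D-branes at a Calabi-Yau singularity can be found in two ways. In open topological string theory the fields are Ext groups between fractional branes, and the superpotential generates the $\Aa$-products of these groups \cite{HLL,Laz}. For toric singularities one can instead read off fields and superpotential from a cell decomposition of a real torus. The first description is general, the second is much easier to use, and one would like to derive the second from the first.

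For threefolds this has been done. Following the examples of \cite{AF}, Carqueville and Quintero V\'elez \cite{CQ} showed that the $\Aa$-structure of branes wrapping a weak toric Fano surface $Z\subset\tot(\omega_Z)$ is that of a brane tiling. Futaki and Ueda \cite{FU} treated all consistent tilings. Bocklandt proved that every toric non-commutative crepant resolution of a Gorenstein toric threefold comes from such a tiling, see \cite{Boc1,Boc2} and \cite[Thm.~3.7]{Boc3}.

\medskip

For fourfolds the place of tilings is taken by the brane brick models of Franco, Lee and Seong \cite{FLS}, which build on \cite{FGLSY}. Here the quiver has chiral fields and Fermi fields $\Lambda_r$, and the superpotential has the form
\begin{equation}\label{W}
W=\sum_r\big(\Lambda_rJ_r+\bar\Lambda_rE_r\big)
\end{equation}
with $J_r,E_r$ non-commutative polynomials in the chiral fields. Supersymmetry requires the \emph{trace condition}
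\begin{equation}\label{trace}
\sum_r J_rE_r=0\quad\text{up to cyclic permutations.}
\end{equation}
Brane brick models rest on two further properties. One is the \emph{toric condition} that every $J_r$ and every $E_r$ is a difference of two monomials. The other is that the terms of $W$ fit together on a three-torus.

The existence of \emph{some} superpotential follows from general results on Calabi-Yau algebras and local Calabi-Yau varieties \cite{VdB2,Kel1,Seg,Lam}, but these do not give the two properties. Brane brick models have been constructed for many geometries, among them the cones over all smooth toric Fano threefolds \cite{FS} and abelian orbifolds of known models \cite{KS}. They have been compared with B-model computations for several families in \cite{CFGH}. In this literature the toric condition is part of the definition or is checked case by case, see also \cite{FH,GKS}. On the mathematical side, Craw and Quintero V\'elez \cite{CrQ} proposed a related cellular description of toric algebras in any dimension and verified it for orbifolds, tilings and one further fourfold. We know of no general derivation of brane brick models from the D-brane category.

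The difficulty is particular to dimension four. The relations of a toric algebra can always be chosen binomial. On a fourfold, however, Serre duality pairs relations with relations, and the $E$-terms must be the basis \emph{dual} to the $J$-terms. There may be more than two essentially different paths of a given multidegree, and then the dual of a binomial basis has no evident reason to be binomial. Moreover, \eqref{trace} is an identity in the free path algebra. It is spoilt if a monomial is replaced by another one that equals it modulo smaller relations. Both phenomena already occur for the cone over $Q^{1,1,1}$.

\medskip

In this note we overcome both problems for every toric non-commutative crepant resolution of every Gorenstein toric fourfold. We show that the $\Aa$-structure of its fractional branes is that of a brane brick model (theorem~\ref{thm:main}), with superpotential
\begin{equation}\label{Wformula}
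W=\sum_{\varphi}\sum_{i=1}^{k_\varphi-1}\Big(\Lambda_{\varphi,i}\,(\lambda_{\varphi,i+1}-\lambda_{\varphi,i})+\bar\Lambda_{\varphi,i}\,(\varepsilon_{\varphi,k_\varphi}-\varepsilon_{\varphi,i})\Big).
\end{equation}
Here $\varphi$ runs over the endpoints and multidegrees of the $J$-terms, and $\lambda_{\varphi,i}$ and $\varepsilon_{\varphi,i}$ are single paths specified in section~\ref{sec:category}. The singularity need not be isolated or have a compact exceptional divisor. In particular the result covers branes wrapping any of the 18 smooth toric Fano threefolds, the direct counterpart of the setting of \cite{CQ}.

The main step is to show that Calabi-Yau duality forces a certain graph attached to each chiral field to be planar. The paths in \eqref{Wformula} are then extremal paths in these plane graphs, and \eqref{trace} says that they sweep once around a sphere. The singling out of one perfect matching is taken from \cite{AF,CQ,FU}, and the cellular view of resolutions from \cite{BS,CrQ}. We also use Mac Lane's planarity criterion \cite{Mac} and a graph of elementary rewritings familiar from the theory of diagram groups \cite{GS}.

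We take the toric phase as given. Not every Gorenstein toric fourfold has one \cite{SV}, and we do not address the converse question of which brane brick models arise in this way.

Section~\ref{sec:brick} describes the $\Aa$-structure encoded in \eqref{W}. Section~\ref{sec:category} constructs the $J$- and $E$-terms and compares this structure with that of the D-brane category, and section~\ref{sec:example} works out an example. The three appendices contain the required form of Calabi-Yau duality, two lemmas on plane graphs, and the identification of the torus.

\section[The $\Aa$-structure of brane brick superpotentials]{The $\boldsymbol{\Aa}$-structure of brane brick superpotentials}\label{sec:brick}

Let $Q$ be a finite connected quiver, whose arrows are the chiral fields, and let $\ell=\C^{Q_0}$. We write $t(a)$ and $h(a)$ for the tail and head of an arrow and compose paths from left to right. Suppose that for each $r$ in a finite set we are given
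$$
J_r=J_r^+-J_r^-,\qquad E_r=E_r^+-E_r^-,
$$
where $J_r^\pm$ are paths from a vertex $i$ to a vertex $j$, $E_r^\pm$ are paths from $j$ to $i$, and all four have length at least two. Assume that \eqref{trace} holds in $\C Q/[\C Q,\C Q]$.

These data define a cell complex $\Tc$. Its edges are the arrows of $Q$ together with an edge $\Lambda_r\colon j\to i$ for each $r$, whose reverse is denoted $\bar\Lambda_r$. Its 2-cells are the \emph{plaquettes} $\Lambda_rJ_r^\pm$ and $\bar\Lambda_rE_r^\pm$. Each of the four terms of $J_rE_r$ is the boundary of a disc made of two plaquettes joined along $\Lambda_r$. By \eqref{trace} the terms cancel in pairs. The two discs of a pair form a sphere, which we fill with a 3-cell. We call $(Q,J,E)$ a \emph{brane brick model} if $\Tc$ is homeomorphic to the three-torus. The bricks of \cite{FLS} are then the cells dual to the vertices of $\Tc$.

To extract an $\Aa$-structure from $W$ we use its Ginzburg algebra $\Gamma$, cf.~\cite{Gin,VdB2,CFGH}. It is freely generated over $\ell$ by the arrows $a$ in degree $0$, by $\Lambda_r\colon j\to i$ and $\bar\Lambda_r\colon i\to j$ in degree $-1$, by reversed arrows $a^*$ in degree $-2$, and by a loop $\tau_i$ of degree $-3$ at each vertex. With $\tau=\sum_i\tau_i$ the differential is
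\begin{equation}\label{diff}
\begin{gathered}
da=0,\qquad d\Lambda_r=E_r,\qquad d\bar\Lambda_r=J_r,\qquad da^*=\partial_aW,\\
d\tau=\sum_a[a,a^*]-\sum_r(\Lambda_r\bar\Lambda_r+\bar\Lambda_r\Lambda_r),
\end{gathered}
\end{equation}
where $\partial_a$ is the cyclic derivative. We have $d^2a^*=\partial_a\sum_rJ_rE_r=0$. We also have $d^2\tau=0$, because
$$
\sum_a[a,\partial_aW]=\sum_r(J_r\Lambda_r-\Lambda_rJ_r+E_r\bar\Lambda_r-\bar\Lambda_rE_r).
$$

Let $H_W^\bullet$ be the sum of $\ell$ and the dual of the space of generators, with the dual of a generator of degree $-m$ placed in degree $m+1$. No linear terms appear in \eqref{diff}, so the transposes of the components of $d$ make $H_W^\bullet$ a unital and minimal $\Aa$-algebra. It is cyclic for the pairing that matches $a$ with $a^*$, $\Lambda_r$ with $\bar\Lambda_r$, and the idempotents with the $\tau_i$. This is the $\Aa$-structure encoded in $W$. By Koszul duality it is the minimal model of $\RHom_\Gamma(\ell,\ell)$, see \cite{Lef,Kel2}.

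\section[The $\Aa$-structure of the D-brane category]{The $\boldsymbol{\Aa}$-structure of the D-brane category}\label{sec:category}

We first fix the class of theories. Let $\nu_1,\dots,\nu_n$ be the primitive ray generators of a strongly convex rational cone of full dimension in a lattice of rank four. Embed the dual lattice $M$ in $\Z^n$ by $m\mapsto(\langle m,\nu_j\rangle)_j$. We assume the Gorenstein condition $\one=(1,\dots,1)\in M$, and put $R=\C[M\cap\N^n]$. For $\chi\in\Z^n/M$, the monomials with exponent in $\chi\cap\N^n$ span a rank one reflexive module $R_\chi$. A \emph{toric phase} is an algebra
$$
A=\End_R\Big(\bigoplus_{\chi\in Q_0}R_\chi\Big),\qquad Q_0\subset\Z^n/M\text{ finite and non-empty},
$$
which is a non-commutative crepant resolution \cite{VdB1}. This means that $A$ has finite global dimension and is maximal Cohen-Macaulay over $R$. The fractional branes are the simple modules at the elements of $Q_0$. If $S$ is their sum, the object to be computed is the minimal $\Aa$-algebra
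$$
H_A^\bullet=\Ext^\bullet_A(S,S).
$$
Its topological metric is the Serre pairing, which is non-degenerate and graded symmetric \cite{Kel3}.

If $X\to\Spec R$ is a projective crepant resolution with a tilting bundle that is a sum of distinct line bundles, then the endomorphism algebra of this bundle is a toric phase \cite{VdB1,IW2}. The fractional branes generate the subcategory of $\Db(\Coh(X))$ supported over the torus fixed point. For a smooth toric Fano threefold $Z$ such a bundle exists on $X=\tot(\omega_Z)$ by \cite{Ueh} and \cite[Thm.~1.2]{PN}, and the subcategory is $\Db_Z(\Coh(X))$.

\medskip

Next we describe $A$ combinatorially. Let $P\subset\Z^n$ be the union of the cosets in $Q_0$, ordered componentwise, and let $\widetilde Q$ be its Hasse diagram. The group $M$ acts freely, $Q=\widetilde Q/M$ is the quiver of $A$, and $A$ is obtained from $\C Q$ by identifying paths whose lifts have the same endpoints.

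For $x\le y$ the \emph{interval} $[x,y]$ is the finite subgraph formed by all paths from $x$ to $y$. It is \emph{proper} if $x<y<x+\one$. The \emph{conjugate} of $\iota=[x,y]$ is $\bar\iota=[y,x+\one]$. An arrow is an interval, so it has a conjugate too.

Consider the equivalence relation on paths from $x$ to $y$ generated by sharing a vertex other than $x$ and $y$. Its classes are the \emph{strands} of $[x,y]$, which we also view as subgraphs. Distinct strands meet only at $x$ and $y$, and every smaller non-trivial interval lies in a single strand. An interval with at least two strands is a \emph{Fermi interval}.

Let $Z_1[\iota]$ be the space of 1-cycles of the graph $\iota=[x,y]$. It is spanned by differences of paths from $x$ to $y$. The \emph{flux} $\delta_C$ of a cycle through a strand $C$ is the sum of the coefficients of the arrows of $C$ that leave $x$. Cycles in smaller intervals have no flux, and the difference of two paths in one strand is a sum of such cycles. Hence the flux gives an isomorphism
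\begin{equation}\label{flux}
Z_1[\iota]\Big/\sum_{\iota'\subsetneq\iota}Z_1[\iota']\;\cong\;\Big\{\sum_Cm_CC\;\Big|\;\sum_Cm_C=0\Big\}.
\end{equation}

The Calabi-Yau property enters through the following statement, proved in appendix~\ref{app:CY}.

\begin{prop}\label{prop:CY}
There is an $M$-equivariant complex of vector spaces $F_4\to\dots\to F_0$ with bases of \emph{cells}, permuted freely by $M$ with finitely many orbits. Each cell is equivariantly assigned an interval $[x,y]$ with $y\le x+\one$. Write $F_k[\iota]$ for the span of the $k$-cells whose interval lies in $\iota$, and $F^k$ for the span of the dual basis of $F_k$. Then:
\begin{enumerate}
\item[(i)] $F_1\to F_0$ is the chain complex of $\widetilde Q$. The boundary of a cell involves only cells with strictly smaller intervals, and each $F_\bullet[\iota]$ is a resolution of $\C$.
\item[(ii)] There are equivariant isomorphisms $\theta\colon F^{4-k}\to F_k$ with $\partial\theta=\theta\partial^{\mathrm T}$. They map the span of the duals of the cells whose interval contains $\iota$ onto $F_k[\bar\iota]$.
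\item[(iii)] There is a constant $\kappa$ such that $\langle\eta,\theta\xi\rangle=\kappa\langle\xi+\one,\theta\eta\rangle$ whenever $\xi,\eta$ are duals of 2-cells with intervals $\varphi$ and $\bar\varphi$. Here $\xi+\one$ is the translate of $\xi$.
\end{enumerate}
\end{prop}

From now on we identify cells and proper intervals with their translates by multiples of $\one$. A proper interval contains at most one such translate of any vertex, so no ambiguity arises inside it. Conjugation becomes an involution that reverses inclusions.

By (i), the span of the 2-cells with interval exactly $\iota$ is isomorphic to \eqref{flux}. By (ii) it follows that a Fermi interval $\varphi$ is proper, and that $\bar\varphi$ is a Fermi interval with the same number $k$ of strands. For strands $C$ of $\varphi$ and $D$ of $\bar\varphi$, regard the fluxes as functionals on the 2-cells with these intervals, and put
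$$
c(C,D)=\langle\delta_D,\theta\delta_C\rangle .
$$
This $k\times k$ matrix has rank $k-1$, its rows and columns sum to zero, and
\begin{equation}\label{sym}
c(C,D)=\kappa\,c(D,C).
\end{equation}

Likewise there is one 3-cell $B_s$ for each arrow $s$, with interval $\bar s$, and we scale it so that $\theta(B_s^*)=s$. Put $\omega_s=\partial B_s$. The 4-cells have intervals $[x,x+\one]$, and an arrow contains no smaller proper interval. Therefore, for proper $\iota$,
\begin{equation}\label{kernel}
\ker\big(\partial\colon F_2[\iota]\to F_1\big)=
\begin{cases}\C\,\omega_s\ne0&\text{if $\iota=\bar s$ for an arrow $s$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The chain map property of $\theta$ gives, for $\xi\in F^2$,
\begin{equation}\label{beta}
\partial\theta(\xi)=\sum_s\xi(\omega_s)\,s .
\end{equation}

A \emph{presentation} is a choice, in each Fermi interval $\varphi$, of $k-1$ pairs $r=(r^+,r^-)$ of paths from its initial to its final vertex that join the $k$ strands in a tree. It need not be $M$-invariant. By \eqref{kernel} we may identify each \emph{relation} $r$ with the unique element of $F_2[\varphi]$ with boundary $r^+-r^-$. The relations inside $\iota$ then form a basis of $F_2[\iota]$.

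A \emph{move} replaces a subpath $r^-$ by $r^+$ or conversely. By induction on the interval, any two paths with the same endpoints are connected by moves. If they lie in one strand, relations with smaller intervals suffice. The \emph{count} of a sequence of moves is the signed sum of the relations used.

\begin{lem}\label{lem:two}
Let $s$ be an arrow, and write $\omega_s=\sum_rn_r\,r$ in some presentation.
\begin{enumerate}
\item[(a)] There is $\mu_s\ne0$, independent of the presentation up to sign, such that all $n_r\in\{0,\pm\mu_s\}$.
\item[(b)] Any arrow $e$ occurs in at most two relations with $n_r\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar s=[x,y]$ and consider moves on paths from $x$ to $y$. By \eqref{kernel}, the count of a closed sequence is a multiple of $\omega_s$.

We claim that some closed sequence has non-zero count. Otherwise the count $N(p)$ of a sequence from a fixed base path to $p$ is well defined. The difference $N(uv)-N(u'v)$ then does not depend on $v$. Choose paths $u_q\colon x\to q$ and $v_q\colon q\to y$ for all vertices $q$, and set
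$$
g(a)=N(u_{t(a)}\,a\,v_{h(a)})-N(u_{h(a)}v_{h(a)}).
$$
Telescoping gives $N(p)=N(u_y)+\sum_{a\in p}g(a)$. Thus $r=g(\partial r)$ for every relation in $\bar s$, so $\partial$ is injective on $F_2[\bar s]$. This contradicts \eqref{kernel}.

Now let $\Sigma$ be a set of relations in $\bar s$ such that the final vertex of one is never $\le$ the initial vertex of another. Define a graph $G_\Sigma$ whose vertices are the classes of paths under moves outside $\Sigma$. Each $r\in\Sigma$ is an edge, from the class of $ur^-v$ to that of $ur^+v$. These classes do not depend on $u$ and $v$, because changing $u$ or $v$ uses only relations before or after $r$.

A simple cycle of $G_\Sigma$ lifts to a closed sequence of moves that uses each of its edges once and no other element of $\Sigma$. It is therefore a multiple of $\omega_\Sigma=\sum_{r\in\Sigma}n_rr$. Conversely, projecting the closed sequence found above shows that $\omega_\Sigma$ is a cycle of $G_\Sigma$. So $\omega_\Sigma$ is zero or a multiple of a simple cycle.

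For (a), take $\Sigma=\{r\}$ with $n_r\ne0$. We obtain a closed sequence using $r$ exactly once, so $\omega_s/n_r$ has integer coefficients. As this holds for every such $r$, the non-zero $n_r$ agree up to sign. The lattice spanned by the relations is the same for all presentations, since any two parallel paths are connected by moves. The primitive vector $\omega_s/n_r$ is thus independent of the presentation up to sign.

For (b), let $\Sigma$ be the set of relations in $\bar s$ in which $e$ occurs. The paths through $e$ form one vertex of $G_\Sigma$, and each edge has exactly one end at this vertex. A simple cycle uses at most two such edges.
\end{proof}

Formula \eqref{beta} exchanges the roles of the arrows $e$ and $s$. This turns part (b) into the hypothesis of Mac Lane's criterion, and we come to the central step.

\begin{prop}\label{prop:planar}
After rescaling $\theta$ the following holds for every arrow $e$. The graph $\bar e$ embeds in the oriented sphere with one face for each pair $(\varphi,C)$, where $\varphi$ is a Fermi interval containing $e$ and $C$ is a strand of $\varphi$ not containing $e$. The oriented boundary $\beta_C$ of this face is a simple cycle in $\bar\varphi$, with flux $c(C,D)$ through each strand $D$.
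\end{prop}

\begin{proof}
First, $\bar e=[x,y]$ is 2-connected. It contains a Fermi interval by \eqref{kernel}. Every vertex lies on a path from $x$ to $y$, so a cut vertex $q$ would differ from $x,y$ and lie on all such paths. Every Fermi interval in $\bar e$ would then lie in $[x,q]$ or in $[q,y]$. By \eqref{kernel}, $\partial$ is injective on $F_2$ of both these intervals, and they share no arrow. So $\partial$ would be injective on $F_2[\bar e]$, which is false.

We choose a presentation adapted to $e$. In each Fermi interval $\varphi\supset e$ fix a path $p_\varphi$ through $e$. For every other strand $C$ take a relation $r_C=(p_C,p_\varphi)$ with $p_C$ in $C$. Choose the remaining relations arbitrarily. The $r_C$ are exactly the relations in which $e$ occurs.

The dual basis element $r_C^*$ vanishes on $F_2[\iota]$ unless $\varphi\subset\iota$, and on the cells with interval $\varphi$ it equals $\delta_C$. By proposition~\ref{prop:CY}(ii),
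$$
\beta_C:=\partial\theta(r_C^*)=\sum_sr_C^*(\omega_s)\,s
$$
is a cycle in $\bar\varphi$ with flux $c(C,-)$. As $\varphi$ runs over the Fermi intervals containing $e$, its conjugate runs over those inside $\bar e$. Hence the $\theta(r_C^*)$ form a basis of $F_2[\bar e]$. By \eqref{kernel} the $\beta_C$ span $Z_1[\bar e]$ and satisfy exactly one linear relation.

By lemma~\ref{lem:two}(b), each arrow $s$ occurs in at most two of the $\beta_C$. Its coefficients sum to zero, because $e$ does not occur in $\partial\omega_s=0$. So the linear relation is $\sum_C\beta_C=0$. By lemma~\ref{lem:maclane} the $\beta_C$ are, up to a common factor, the oriented face boundaries of an embedding in the sphere.

It remains to normalise. The non-zero coefficients of $s$ are $\pm\mu_s$, so $\mu_s$ is constant up to sign on the arrows of any graph $\bar e$. A path from $x$ to $x+\one$ has at least three arrows, since the conjugate of an arrow is proper and is not an arrow. Any two of them lie in the conjugate of a third, so $\pm\mu_s$ is constant along the path.

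If two such paths $uv$ and $u'v'$ meet at an inner vertex, then $uv'$ shares an arrow with each. The interval $[x,x+\one]$ is not proper, so it has only one strand. Thus $\pm\mu_s$ is constant on it, and in particular on all arrows into and out of $x$. As $\widetilde Q$ is connected, one rescaling of $\theta$ achieves $\mu_s=\pm1$ for all $s$.
\end{proof}

The graph $\bar s$ of an arrow $s$ is acyclic with one source and one sink. By lemma~\ref{lem:bipolar}, each face is bounded by a left and a right directed path, and at each vertex other than the two poles the incoming and the outgoing arrows are ordered from left to right. Our convention is that the oriented boundary of a face is its right side minus its left side.

Let $\varphi$ be a Fermi interval and $D$ a strand of $\bar\varphi$. Choosing $s$ in another strand of $\bar\varphi$, we obtain a face $\beta_D$ of $\bar s$. It is a simple cycle in $\varphi$ with non-zero flux. So it runs from the initial to the final vertex of $\varphi$ in one strand and back in another, and we call $\varphi$ the interval of this face. Each row $c(D,-)$ is therefore a difference of two strands of $\varphi$, that is, a directed edge between them.

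These $k$ edges sum to zero and have rank $k-1$. They form a connected balanced graph on $k$ vertices, hence a single directed cycle. We can thus number the strands $C_i$ of $\varphi$ and $D_i$ of $\bar\varphi$ by $i\in\Z/k$ so that
\begin{equation}\label{polygon}
c(D_i,-)=C_{i+1}-C_i .
\end{equation}
In other words, the topological metric is the incidence matrix of a polygon. This settles the first problem mentioned in the introduction. It also shows that $\kappa=\pm1$; we will not need the sign.

If $s$ lies in $D_i$, the strands of $\varphi$ appear in $\bar s$ in the order $C_{i+1},C_{i+2},\dots,C_i$ from left to right, with one face between any two consecutive ones. We call a strand \emph{blocked} in $\bar s$ if it is not the rightmost. By \eqref{polygon}, for $s$ in $D$,
\begin{equation}\label{extreme}
C\text{ is rightmost}\iff c(D,C)=-1,\qquad C\text{ is leftmost}\iff c(D,C)=1 .
\end{equation}

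\medskip

We turn to the choice of monomials. For a strand $C$ of a Fermi interval $\varphi=[z,w]\subset\bar s$, let $K(C)$ be the set of faces whose interval lies in $C$. Let $\lambda(C)$ be the set of arrows of $C$ whose left face is not in $K(C)$. Define $\rho(C)$ in the same way using right faces.

\begin{lem}\label{lem:sides}
\begin{enumerate}
\item[(a)] $\lambda(C)$ and $\rho(C)$ are paths from $z$ to $w$. The boundaries of the faces in $K(C)$ sum to $\rho(C)-\lambda(C)$, and $\beta_{D_i}=\lambda(C_{i+1})-\rho(C_i)$.
\item[(b)] These paths depend neither on $s$ nor on the choices made above, and they are $M$-equivariant.
\item[(c)] If $C$ is blocked and $q\ne z,w$ is a vertex of $C$, then every arrow leaving $q$ to the right of an arrow of $C$ belongs to $C$. The same holds for arrows entering $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The faces form a presentation inside $\bar s$. So any two paths in $C$ from a vertex $q\ne w$ to $w$ are connected by moves across faces in $K(C)$. Only a face with source $q$ changes the first arrow. Hence the arrows of $C$ leaving $q$ form a consecutive block, in which neighbours are separated by faces in $K(C)$. For $q=z$ the block does not go all the way round, because there is another strand. The same holds for the arrows entering $q\ne z$.

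Only the leftmost arrow of a block can belong to $\lambda(C)$, and at $z$ it does. Let $q\ne z,w$. If the left face of the leftmost incoming arrow of $C$ at $q$ is in $K(C)$, then $q$ is neither its sink nor its source. Its right side therefore continues along the leftmost outgoing arrow of $C$. The converse holds for the same reason. So $\lambda(C)$ enters $q$ if and only if it leaves $q$, and it is a path from $z$ to $w$. The argument for $\rho(C)$ is the same.

The formula for $K(C)$ follows by comparing the coefficients of each arrow. The face $\beta_{D_i}$ lies in neither $K(C_i)$ nor $K(C_{i+1})$, so its sides are $\rho(C_i)$ and $\lambda(C_{i+1})$.

(b) We use induction on $\varphi$. The faces in $K(C)$ are indexed by the Fermi intervals $\psi$ in $C$ together with the strands of $\bar\psi$ not containing $\bar\varphi$. By (a) and the induction hypothesis, their sides depend only on $c$. They determine $\lambda(C)$ and $\rho(C)$, and $c$ is $M$-invariant.

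(c) The right face of the rightmost arrow of $C$ leaving $q$ is either in $K(C)$ or has interval $\varphi$. In neither case is $q$ its source. So this arrow is the rightmost of all arrows leaving $q$, and the claim follows from the block structure. Incoming arrows are treated alike.
\end{proof}

Call a Fermi interval in $\bar s$ \emph{hidden} if it lies in a blocked strand of a larger Fermi interval in $\bar s$, and \emph{visible} otherwise. For a blocked strand $C$, let $T(C)$ consist of $K(C)$ and the face between $C$ and the next strand on its right. The \emph{tile} $T(\varphi)$ of a visible interval $\varphi$ is the union of the $T(C)$ over its blocked strands.

\begin{prop}\label{prop:tiles}
\begin{enumerate}
\item[(a)] Every face of $\bar s$ lies in exactly one tile. If $s$ lies in the strand $D_i$ of $\bar\varphi$, then $T(\varphi)$ is a disc with left side $\lambda(C_{i+1})$ and right side $\lambda(C_i)$.
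\item[(b)] Let $\psi$ be a Fermi interval and $s$ an arrow in a strand $D$ of $\bar\psi$. Then $\psi$ is visible in $\bar s$ if and only if $s$ lies on the path $\sigma(D)$, where $\sigma=\rho$ if $\kappa=1$ and $\sigma=\lambda$ if $\kappa=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We first show that if blocked strands $C$ of $[z,w]$ and $C'$ of $[z',w']$ share an arrow $e$, then one of the two intervals contains the other. Extend $e$ forwards along rightmost outgoing arrows and backwards along rightmost incoming arrows. By lemma~\ref{lem:sides}(c), the resulting path runs through $C$ from $z$ to $w$ and through $C'$ from $z'$ to $w'$. If the intervals are not nested, we may assume $z<z'<w<w'$.

Since $C'$ is blocked, there is an arrow $a$ leaving $z'$ to the right of our path that belongs to another strand of $[z',w']$. As $z'$ is an inner vertex of $C$, lemma~\ref{lem:sides}(c) puts $a$ in $C$, so $h(a)\le w$. But $w$ is an inner vertex of $C'$. This forces $a$ into $C'$, a contradiction.

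Every face lies in $T(C)$ for the strand $C$ containing its left side. If the interval of $C$ is hidden in a strand $C'$, then $T(C)\subset T(C')$. Repeating this, we reach a visible interval. If a face lies in both $T(C)$ and $T(C')$, its left side lies in both strands, so their intervals are nested. If both are visible, the intervals are equal and $C=C'$.

By lemma~\ref{lem:sides}(a), the boundaries of the faces of $T(\varphi)$ sum to the simple cycle $\lambda(C_i)-\lambda(C_{i+1})$. So $T(\varphi)$ is one of the two discs bounded by this cycle.

(b) Choose an arrow $e$ of $\psi$, so that $D$ lies in the plane graph $\bar e$. The Fermi intervals $\varphi$ with $\psi\subsetneq\varphi\subset\bar s$ correspond to the Fermi intervals $\bar\varphi$ in $D$ that contain $s$. Let $C$ be the strand of $\varphi$ containing $\psi$, and $D'$ the strand of $\bar\varphi$ containing $s$.

Suppose $\kappa=1$. By \eqref{sym} and \eqref{extreme}, $C$ is blocked in $\bar s$ if and only if $D'$ is blocked in $\bar e$. Thus $\psi$ is hidden if and only if, in $\bar e$, the arrow $s$ lies in a blocked strand of some Fermi interval inside $D$. If it does, its right face lies in $K(D)$. Conversely, if its right face lies in $K(D)$, the interval of that face is such a Fermi interval. So $\psi$ is hidden exactly when $s\notin\rho(D)$. For $\kappa=-1$, exchange left and right in $\bar e$.
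\end{proof}

The sides of the tiles form a plane subgraph of $\bar s=[x,y]$ whose faces are the tiles. It again has $x$ as its only source. Indeed, a source of the subgraph is the initial vertex of every tile around it. Since a tile lies within its interval, that vertex is a source of $\bar s$. Similarly $y$ is the only sink.

In this subgraph, let $u_{\varphi,s}$ be the path from $x$ to the initial vertex of $\varphi$ obtained by following rightmost incoming arrows backwards. Let $v_{\varphi,s}$ be the path from the final vertex of $\varphi$ to $y$ along leftmost outgoing arrows. Lemma~\ref{lem:bipolar}(b) gives the following identity in the free path algebra:
\begin{equation}\label{sweep}
\sum_{\varphi\text{ visible in }\bar s}u_{\varphi,s}\,\big(\lambda(C_i)-\lambda(C_{i+1})\big)\,v_{\varphi,s}=0,
\end{equation}
where in each term $i$ is determined by $s\in D_i$.

\medskip

We can now write down the $J$- and $E$-terms. Choose one of the rays, say $\nu_1$. For a proper interval $[x,y]$ the first coordinate of $y-x$ is $0$ or $1$. Let $\pi$ be the set of arrows for which it is $1$; this is the perfect matching of $\nu_1$. Say that a Fermi interval is of \emph{type $J$} if this coordinate is $0$. Exactly one of $\varphi$ and $\bar\varphi$ is of type $J$. If $\varphi$ is, then every path across $\bar\varphi$ contains exactly one arrow of $\pi$. If $s\in\pi$, all Fermi intervals in $\bar s$ are of type $J$.

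For each $\varphi$ of type $J$ fix, $M$-equivariantly, a numbering as in \eqref{polygon}. By proposition~\ref{prop:tiles}(b), each strand $D_i$ contains exactly one arrow $s_i\in\pi$ such that $\varphi$ is visible in $\bar s_i$, namely the one on $\sigma(D_i)$. Define paths
$$
\lambda_{\varphi,i}=\lambda(C_i)\ \text{ in }C_i,\qquad
\varepsilon_{\varphi,i}=v_{\varphi,s_i}\,s_i\,u_{\varphi,s_i}\ \text{ in }D_i,
$$
and for $1\le i<k$ set
\begin{equation}\label{JE}
J_{\varphi,i}=\lambda_{\varphi,i+1}-\lambda_{\varphi,i},\qquad
E_{\varphi,i}=\varepsilon_{\varphi,k}-\varepsilon_{\varphi,i}.
\end{equation}
These pairs join the strands of $\varphi$ and of $\bar\varphi$ in trees, so they form a presentation. Taking one $\varphi$ from each $M$-orbit, we obtain a minimal set of relations for $A$, and \eqref{W} becomes \eqref{Wformula}.

To check the trace condition, note that
$$
\sum_{i=1}^{k-1}J_{\varphi,i}E_{\varphi,i}=\sum_{i\in\Z/k}(\lambda_{\varphi,i}-\lambda_{\varphi,i+1})\,\varepsilon_{\varphi,i}.
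$$
Sum over $\varphi$ and rotate each term so that it ends with $s_i$. The pairs $(\varphi,i)$ correspond bijectively to pairs of an arrow $s\in\pi$ and an interval visible in $\bar s$. The terms ending with a given $s$ are thus the left-hand side of \eqref{sweep} multiplied by $s$. This proves \eqref{trace}. In appendix~\ref{app:torus} we show that the resulting complex $\Tc$ is a three-torus.

It remains to compare the $\Aa$-structures. Sending the generators of negative degree to zero gives a map of augmented differential graded algebras $\Gamma\to A$. It respects the $\Z^n$-gradings, where $a^*$ has weight $\one-\deg a$ and $\tau_i$ has weight $\one$. Passing to bar constructions over $\ell$ and dualising, we obtain an $\Aa$-morphism
$$
\Phi\colon H_A^\bullet\longrightarrow H_W^\bullet .
$$
Its linear part $\Phi_1$ is an algebra homomorphism, dual to the induced map on $\Tor(\ell,\ell)$. In degree 1 the latter sends arrows to arrows. In degree 2 it sends $\bar\Lambda_r$ and $\Lambda_r$ to the classes of the minimal relations $J_r$ and $E_r$. So $\Phi_1$ is bijective in degrees $0$, $1$ and $2$. By proposition~\ref{prop:CY}(ii), the two algebras have the same dimension in every degree.

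Every vertex $i$ is an endpoint of a Fermi field, since the source of a plane graph $\bar s$ is the source of a face. By \eqref{diff}, the dual of $\tau_i$ is then a product of two classes of degree 2. Hence $\Phi_1$ is surjective in degree 4, and so bijective there. Its kernel is a graded ideal, and by non-degeneracy of the Serre pairing every non-zero graded ideal meets degree 4. Thus $\Phi_1$ is injective, and therefore bijective.

Both metrics are given by multiplication followed by a graded symmetric trace on degree 4. Applied to the duals of $a$ and $a^*$, graded symmetry fixes the ratio of the values of such a trace at $t(a)$ and $h(a)$. As $Q$ is connected, the trace is unique up to a constant.

Finally, the map of bar constructions is a quasi-isomorphism. All generators have positive weight, so the cobar construction preserves this property, and $\Gamma\to A$ is a quasi-isomorphism. We collect what has been shown.

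\begin{thm}\label{thm:main}
Let $A$ be any toric phase of a Gorenstein toric fourfold. Then its quiver $Q$ with the binomials \eqref{JE} is a brane brick model, and $A=\C Q/(J,E)$. The Ginzburg algebra of the superpotential \eqref{Wformula} is quasi-isomorphic to $A$. There is an $\Aa$-isomorphism $H^\bullet_A\cong H^\bullet_W$ whose linear part identifies the topological metrics up to a constant factor.
\end{thm}

In particular, for every smooth toric Fano threefold $Z$ the $\Aa$-structure of $\Db_Z(\Coh(\tot(\omega_Z)))$ is encoded in a brane brick model. Threefolds enter as products with $\C$: if $\nu_1$ is the additional ray, the $J$-terms are the minimal relations of the threefold phase, that is, the F-terms of its tiling.

\section[An example: $Q^{1,1,1}$]{An example: $\boldsymbol{Q^{1,1,1}}$}\label{sec:example}

The cone over $Q^{1,1,1}$ has six rays, with variables $x_i,y_j,z_k$ for $i,j,k\in\{1,2\}$. Their classes in $\Z^6/M\cong\Z^2$ are $\alpha$, $\beta$ and $-\alpha-\beta$, and $R$ is generated by the products $x_iy_jz_k$. Its gauge theories were obtained by other methods in \cite{FGLSY,FLS,FLS2}.

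The total space of $\mathcal O(-1,-1)^{\oplus2}$ over $\PP^1\times\PP^1$ is a crepant resolution. The pullbacks of $\mathcal O$, $\mathcal O(1,0)$, $\mathcal O(0,1)$ and $\mathcal O(1,1)$ form a tilting bundle, because $\mathcal O(a,b)$ has no higher cohomology for $a,b\ge-1$. This gives the toric phase $Q_0=\{0,\alpha,\beta,\alpha+\beta\}$, with ten arrows
$$
x_i\colon0\to\alpha,\ \ \beta\to\alpha+\beta,\qquad
y_j\colon0\to\beta,\ \ \alpha\to\alpha+\beta,\qquad
z_k\colon\alpha+\beta\to0 .
$$
We denote arrows by their labels, since their position in a path tells them apart.

Take $\nu_1$ to be the ray of $z_2$, so that $\pi$ consists of one arrow of $Q$. The graph $\bar z_2$ has 18 vertices and 28 arrows, and hence 12 faces. In the following cyclic list of paths, read row by row, each path is obtained from the previous one by crossing a face from left to right:
$$
\begin{array}{llll}
x_1y_1z_1y_2x_2,&x_1y_2z_1y_1x_2,&y_2x_1z_1y_1x_2,&y_2x_1z_1x_2y_1,\\
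y_2x_2z_1x_1y_1,&x_2y_2z_1x_1y_1,&x_2y_2z_1y_1x_1,&x_2y_1z_1y_2x_1,\\
y_1x_2z_1y_2x_1,&y_1x_2z_1x_1y_2,&y_1x_1z_1x_2y_2,&x_1y_1z_1x_2y_2.
\end{array}
$$
The orientation is fixed by the sign of $\theta$. No Fermi interval in $\bar z_2$ contains another, so the tiles are the faces, and the twelve consecutive differences are the terms of \eqref{sweep}. Reading off the paths $u$ and $v$ gives
\begin{align*}
J_{11}&=x_1y_1-y_1x_1,&E_{11}&=z_1x_2y_2z_2-z_2x_2y_2z_1,\\
J_{22}&=x_2y_2-y_2x_2,&E_{22}&=z_1x_1y_1z_2-z_2x_1y_1z_1,\\
J_{12}&=x_1y_2-y_2x_1,&E_{12}&=z_2y_1x_2z_1-z_1y_1x_2z_2,\\
J_{21}&=x_2y_1-y_1x_2,&E_{21}&=z_2y_2x_1z_1-z_1y_2x_1z_2,\\
J_{x}&=x_1z_1x_2-x_2z_1x_1,&E_{x}&=y_2z_2y_1-y_1z_2y_2,\\
J_{y}&=y_1z_1y_2-y_2z_1y_1,&E_{y}&=x_1z_2x_2-x_2z_2x_1.
\end{align*}
In $\sum_rJ_rE_r$ each of the twelve listed paths, closed up by $z_2$, appears once with each sign. The torus $\Tc$ has 4 vertices, $10+6$ edges, 24 plaquettes and 12 three-cells.

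The order of the middle letters in the quartic $E$-terms matters. Replacing $x_2y_2$ by $y_2x_2$ in one monomial of $E_{11}$ does not change $A$, but it violates \eqref{trace}. This is the second problem mentioned in the introduction.

The first one appears after mutation \cite{IW1} at the vertex $\alpha+\beta$, which gives the toric phase $\{0,\alpha,\beta,-\alpha-\beta\}$. There the interval of degree $x_1y_1z_1$ starting at $0$ has the three strands $x_1\cdot(y_1z_1)$, $y_1\cdot(x_1z_1)$ and $z_1\cdot(x_1y_1)$, where brackets denote single arrows. So \eqref{polygon} holds with $k=3$, and \eqref{JE} produces two Fermi fields with binomial $J$- and $E$-terms.

\appendix

\section{Calabi-Yau duality}\label{app:CY}

Here we prove proposition~\ref{prop:CY}. It is a multigraded form of the Calabi-Yau property of non-commutative crepant resolutions \cite{IR,Gin}. Part (iii) is a weak form of the automatic self-duality observed in \cite{VdB2}.

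The algebra $A$ is noetherian and $\N^n$-graded with degree zero part $\ell$, and it has finite global dimension. So it has a finite minimal graded bimodule resolution
$$
\mathcal F_k=A\otimes_\ell V_k\otimes_\ell A,\qquad V_k=\Tor^A_k(\ell,\ell),
$$
with all $V_k$ finite-dimensional.

The trace form is a graded bimodule isomorphism $A\cong\Hom_R(A,R)$, since both sides are reflexive and $A$ is a matrix algebra in codimension one. As $A$ is maximal Cohen-Macaulay and $R$ is Gorenstein, $A\cong\RHom_R(A,R)$. The same holds for $A^e=A\otimes A^{\mathrm{op}}$ over $R^e=R\otimes R$. The canonical module of $R$ is $R(-\one)$, generated in degree $\one$, so $\RHom_{R^e}(R,R^e)\cong R(\one)[-4]$. Two adjunctions now give
\begin{align*}
\RHom_{A^e}(A,A^e)&\cong\RHom_{R^e}(A,R^e)\\
&\cong\RHom_R\big(A,\RHom_{R^e}(R,R^e)\big)\cong A(\one)[-4].
\end{align*}
Hence $\mathcal F_\bullet$ has length four, and $\Hom_{A^e}(\mathcal F_{4-\bullet},A^e)(-\one)$ is another minimal graded resolution of $A$. Fix an isomorphism $\theta$ from it to $\mathcal F_\bullet$.

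Choose bases of the $V_k$ that are homogeneous for the grading and the idempotents, using the vertices for $k=0$ and the arrows for $k=1$. A basis element from $\chi$ to $\chi'$ of degree $m$ has $m\in\chi'-\chi$. For each $x\in\chi$ it defines a cell with interval $[x,x+m]$. Let $F_k$ be the span of these cells.

The part of $\mathcal F_k$ that starts at the class of $x$ and has degree $y-x$ is $F_k[x,y]$. Products of composable monomials in $A$ are monomials with coefficient one. Therefore the differentials on all these parts are restrictions of a single equivariant map $\partial$. Exactness and minimality of $\mathcal F_\bullet$ give (i).

In the shifted dual complex, a cell with interval $[x,y]$ gives a generator from $y$ to $x+\one$, and the differential is $\partial^{\mathrm T}$. Since this complex is isomorphic to $\mathcal F_\bullet$, we have $y\le x+\one$ for every cell. Its part belonging to $\bar\iota$ is spanned by the duals of the cells whose interval contains $\iota$. So $\theta$ induces the maps in (ii).

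Dualising $\theta$ gives a second isomorphism between the same two resolutions. On cells it is $\theta^{\mathrm T}$ followed by translation by $\one$. Degree zero bimodule automorphisms of $A$ are scalars because $Q$ is connected. The two isomorphisms are therefore homotopic up to a scalar. By minimality they are proportional after tensoring with $\ell$ on both sides, and this is (iii).

\section{Plane graph background}\label{app:plane}

Both lemmas of this appendix are essentially known. The first is Mac Lane's criterion \cite{Mac} with complex coefficients. The second collects standard facts about bipolar orientations and their two spanning trees, cf.~\cite{TT,KMSW}. We prove them in the form in which they are used.

\begin{lem}\label{lem:maclane}
Let $G$ be a 2-connected graph, and let $\beta_1,\dots,\beta_m$ be complex 1-cycles spanning its cycle space. Suppose that their only linear relation is $\sum_i\beta_i=0$ and that each edge occurs in at most two of them. Then there is $\mu\ne0$ such that the $\beta_i/\mu$ are simple cycles and are the oriented face boundaries of an embedding of $G$ in the sphere.
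\end{lem}

\begin{proof}
Every edge lies on a cycle, so it occurs in exactly two of the $\beta_i$, with opposite coefficients. Let $G^*$ be the graph with vertices $1,\dots,m$ in which each edge of $G$ joins the two indices where it occurs. The $\beta_i$ in a component of $G^*$ sum to zero, so $G^*$ is connected.

Suppose that $G^*\setminus\{i\}$ is disconnected. Split the edges of $G$ into those incident to one of its components and the rest. Each $\beta_j$ with $j\ne i$ is supported on one of these two non-empty sets, and these $\beta_j$ span the cycle space. Hence no simple cycle meets both sets. This is impossible, since any two edges of a 2-connected graph lie on a common simple cycle.

So $G^*\setminus\{i\}$ is connected. A cycle $\sum_{j\ne i}a_j\beta_j$ supported on the edges of $\beta_i$ then has all $a_j$ equal, and is a multiple of $\beta_i$. Thus $\beta_i$ is a multiple of a simple cycle. By connectedness of $G^*$, the factors agree up to sign.

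Attach a disc along each of these cycles. The resulting complex has Euler characteristic 2, because the cycle space has dimension $m-1$. It arises from a closed connected oriented surface by identifying vertices, and each identification lowers the Euler characteristic. So there are no identifications, and the surface is a sphere.
\end{proof}

\begin{lem}\label{lem:bipolar}
Let $G$ be a finite acyclic directed graph with a single source $x$ and a single sink $y$. Suppose it is embedded in the oriented sphere so that every face is a disc bounded by a simple cycle.
\begin{enumerate}
\item[(a)] Each face $f$ is bounded by a left directed path $f^-$ and a right directed path $f^+$. At each vertex other than $x,y$ the incoming arrows are consecutive, and so are the outgoing ones.
\item[(b)] For a vertex $q\ne y$ let $u_q\colon x\to q$ follow rightmost incoming arrows backwards. For $q\ne x$ let $v_q\colon q\to y$ follow leftmost outgoing arrows. If $f$ has source $z_f$ and sink $w_f$, then $\sum_fu_{z_f}(f^+-f^-)v_{w_f}=0$ in the path algebra.
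\end{enumerate}
\end{lem}

\begin{proof}
(a) Call a corner \emph{mixed} if it lies between an incoming and an outgoing arrow. Each vertex other than $x,y$ has at least two mixed corners. By acyclicity each face has at least two corners that are not mixed. The total number of corners is twice the number of arrows, and by Euler's formula this equals the sum of these lower bounds. So they are all attained, which is (a).

(b) Put $\gamma(a)=u_{t(a)}\,a\,v_{h(a)}$. The path $f^-$ enters each of its inner vertices by the rightmost arrow, so $u_{z_f}f^-v_{w_f}=\gamma(a)$ for its last arrow $a$. Likewise $u_{z_f}f^+v_{w_f}=\gamma(a)$ for the first arrow $a$ of $f^+$.

Every arrow is the last arrow of exactly one $f^-$, except for the rightmost arrows entering the vertices $q\ne x,y$. Every arrow is the first arrow of exactly one $f^+$, except for the leftmost arrows leaving these vertices. For both exceptional arrows at $q$ we have $\gamma(a)=u_qv_q$. The two sums therefore agree.
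\end{proof}

\section{The three-torus}\label{app:torus}

Let $\Tc$ be the complex of section~\ref{sec:brick} for the binomials \eqref{JE} and any pairing of cancelling terms. Let $N$ be the number of Fermi fields.

\begin{prop}
$\Tc$ is homeomorphic to the three-torus.
\end{prop}

\begin{proof}
We work in the covering $\widetilde\Tc$ with vertex set $P/\Z\one$ and deck group $M/\Z\one\cong\Z^3$. Each plaquette occurs in exactly two terms of \eqref{trace}, so $\widetilde\Tc$ is obtained from 3-cells by gluing their faces in pairs. The link of an edge is then a union of circles. For a Fermi edge it is a single circle through its four plaquettes.

Let $e$ be an arrow. A 3-cell containing $e$ belongs to a cycle $ep$, where $p$ is a path across $\bar e$. Crossing a plaquette $\Lambda_rJ_r^\pm$ that contains $e$ changes $p$ by the move $E_r$, and similarly with $J$ and $E$ exchanged. Each circle in the link of $e$ is thus a closed sequence of moves in $\bar e$.

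The two monomials of a relation share no arrow, so each relation is used at most once in the whole link. The counts of different circles are therefore non-zero and have disjoint supports. By \eqref{kernel} there is at most one circle. There is at least one, because $e$ lies on a cycle in some 2-connected graph $\bar s$ and hence occurs in a relation.

It follows that the link $L_x$ of each vertex $x$ is a closed surface. We show that it is connected. Any two arrows leaving $x$ extend to paths from $x$ to $x+\one$, and these paths are connected by moves. A move that changes the first arrow uses a relation starting at $x$. The two first arrows are then both joined in $L_x$ to the corresponding Fermi edge. So all outgoing arrows lie in one component of $L_x$, and similarly all incoming arrows. Each Fermi edge at $x$ is adjacent to both an outgoing and an incoming arrow, and there is at least one such edge. Hence $L_x$ is connected.

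The complex $\Tc$ has $4N$ plaquettes and $2N$ three-cells, so $\chi(\Tc)=|Q_0|-|Q_1|+N$. Every finite subset of $P$ lies in an interval. By proposition~\ref{prop:CY}(i), $F_\bullet$ is therefore a free resolution of $\C$ over $\C[M]$. The alternating sum of its ranks, which is $2|Q_0|-2|Q_1|+2N$, must vanish. So $\chi(\Tc)=0$.

Removing small neighbourhoods of the vertices leaves a compact 3-manifold, whose Euler characteristic is half that of its boundary. This gives
$$
0=\chi(\Tc)=\sum_{x\in Q_0}\Big(1-\tfrac12\chi(L_x)\Big).
$$
Each term is non-negative, so all links are spheres and $\Tc$ is a closed 3-manifold.

To compute its fundamental group, attach discs to $\widetilde Q$ along all relations $J_r$ and $E_r$. The result is simply connected, since every loop lies in an interval and parallel paths are connected by moves. Its quotient by $\Z\one$ has infinite cyclic fundamental group, generated by any path from $x$ to $x+\one$. Eliminating the Fermi edges from the 2-skeleton of $\widetilde\Tc$ yields this quotient with the further relations $J_r^+E_r^+=1$, which kill the generator. Thus $\widetilde\Tc$ is simply connected and $\pi_1(\Tc)\cong\Z^3$.

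A closed 3-manifold with fundamental group $\Z^3$ is homeomorphic to the three-torus. This follows from the classification of 3-manifolds with abelian fundamental group together with the Poincar\'e conjecture, see \cite{Hem,AFW}.
\end{proof}

\end{document}
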